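# Peel and prune: a short proof that CSPs of bounded fractional hypertree width are tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grohe and Marx proved that constraint satisfaction problems of bounded fractional hypertree width can be solved in polynomial time. Their proof relies on a separate approximation algorithm to find a tree decomposition. We give a short, self-contained proof that never finds one. The algorithm deletes variables greedily, lists the partial solutions on unions of a few of the resulting neighbourhoods, and removes incompatible entries from the lists. It uses no separators, linear programming or entropy. For width $r$ it runs in time $\|I\|^{O(r^2)}$, compared with $\|I\|^{O(r^3)}$ in the original proof.

## 1. The theorem

A *CSP instance* $I$ has a set $V$ of $n$ variables, a finite domain $D$, and a finite set of constraints. A constraint $c$ has a *scope* $e_c\subseteq V$ and an explicitly listed *table* $R_c$, whose rows are assignments $e_c\to D$. A *solution* is an assignment $V\to D$ whose restriction to each $e_c$ lies in $R_c$.

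As in [GM14], every variable lies in some scope. We assume that no table is empty, since otherwise we can reject at once. Write $\|I\|$ for the input size and $N=\max_c|R_c|$.

A *fractional cover* of $U\subseteq V$ is a family of weights $x_c\ge0$ such that
$$\sum_{c:\,v\in e_c}x_c\ge 1\qquad\text{for every }v\in U.$$
The least possible total weight $\sum_c x_c$ is denoted $\rho^*(U)$. Passing to a subset of $U$ cannot increase it.

A *tree decomposition* is a tree $T$ with *bags* $B_t\subseteq V$ such that every scope lies in some bag, and the nodes whose bags contain any given variable form a subtree. Its *width* is $\max_t\rho^*(B_t)$. The *fractional hypertree width* $\operatorname{fhw}(I)$ is the least width of a tree decomposition.

**Theorem.**

**(a)** *An instance $I$ has at most $N^{\rho^*(V)}$ solutions, and they can be listed in time $\|I\|^{\rho^*(V)+O(1)}$.*

**(b)** *For every fixed $r\ge1$ there is a deterministic algorithm that, given only an instance $I$ with $\operatorname{fhw}(I)\le r$, finds a solution or reports that none exists, in time $\|I\|^{O(r^2)}$.*

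Part (a) is the fractional edge cover theorem of Grohe and Marx [GM14, §3]. Part (b), with exponent $O(r^3)$, is their general tractability theorem [GM14, §4.3]. In Section 5 we also recover their results on polynomial-delay enumeration and on instances supplied with a decomposition.

## 2. Previous proofs and what is new

**Previous proofs.** Grohe and Marx prove (a) using Shearer's entropy inequality. Short proofs of this counting bound are known. One is the Llewellyn–Radhakrishnan proof of Shearer's inequality (see [Sam26]). Another is induction with Hölder's inequality [LW49, Fin92, NRR13].

The long part of the proof of (b) is finding a decomposition. Deciding whether the width is at most 2 is already NP-hard [GLPR21], so one uses an approximation algorithm.

- Grohe and Marx invoke the algorithm of Marx [Mar10]. It finds approximate separators between two sets, turns them into balanced separators, and recursively builds a decomposition of width $O(r^3)$.
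- Korchemna, Lokshtanov, Saurabh, Surianarayanan and Xue [KLSSX24] obtain width $O(r\log^2r)$, the best known bound (see [Lan26]). They use a linear program for balanced separators, ball growing, a rounding theorem, and iterative improvement of the decomposition.

It is also known that pairwise consistency solves a CSP if one has a family of sets, with their partial solutions, such that every bag of *some* decomposition lies in a member of the family [GS84, SS93]. Chen and Dalmau [CD05] used this to avoid computing decompositions for generalized hypertree width, taking unions of boundedly many scopes as the family. That family is not enough for fractional width: there are hypergraphs with $\rho^*(V)=2$ and unbounded generalized hypertree width [GM14]. Greco and Scarcello [GS12] do treat fractional width by consistency, but they obtain their family from Marx's approximation algorithm.

**What is new.** We show that *greedy deletion of variables produces a suitable family*. The entire approximation algorithm is thereby replaced by two one-paragraph lemmas, Lemmas 2 and 3. To my knowledge, this is the first proof of (b) that does not go through an approximation algorithm for the width. The only result used without proof is the weighted AM–GM inequality.

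**Credit for the ingredients.** Lemma 1 is the classical slicing induction, with AM–GM in place of Hölder, and the listing procedure is that of [GM14]. The greedy deletion is modelled on degeneracy orderings [MB83]. Lemma 2 is the usual argument that a chordal graph has a simplicial vertex.

Lemma 3 is related to an observation in [KLSSX24]: a set with $\rho^*\le r$ lies in the union of at most $r$ bags of any tree decomposition. Our point is that the forward neighbourhoods of any *ordering* have the same property, and that a good ordering can be found greedily.

The contribution is simplicity. Our exponent improves on that of [GM14] but not on that of [KLSSX24], and our algorithm does not output a decomposition.

## 3. Counting and listing partial solutions

Two assignments *agree* if they are equal on their common variables. For $U\subseteq V$, let $\operatorname{Sol}(U)$ be the set of assignments $U\to D$ that agree with at least one row of every table. Membership can be tested in polynomial time, and $\operatorname{Sol}(V)$ is the set of solutions. If $U'\subseteq U$, every member of $\operatorname{Sol}(U)$ restricts to a member of $\operatorname{Sol}(U')$.

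**Lemma 1.** *For every $U\subseteq V$, we have $|\operatorname{Sol}(U)|\le N^{\rho^*(U)}$.*

*Proof.* Let $x$ be an optimal fractional cover of $U$. For a nonempty set $S$ of assignments $U\to D$, let $\pi_cS$ be the set of their restrictions to $U\cap e_c$. Since $|\pi_c\operatorname{Sol}(U)|\le N$, it suffices to prove
$$|S|\le\prod_c|\pi_cS|^{x_c}.$$

We use induction on $|S|$. If $|S|=1$, both sides equal 1. Otherwise choose a variable $v$ that is not constant on $S$. Partition $S$ into nonempty proper subsets $S_d$ according to the value $d$ of $v$, and put
$$p_{c,d}=|\pi_cS_d|/|\pi_cS|\in(0,1].$$
If $v\in e_c$, the sets $\pi_cS_d$ partition $\pi_cS$, so $\sum_dp_{c,d}=1$.

Since $x$ covers $v$, we can choose numbers $0\le\lambda_c\le x_c$ that sum to 1 and vanish unless $v\in e_c$. Using in turn the induction hypothesis, $p_{c,d}\le1$, and AM–GM, we get
$$\frac{|S|}{\prod_c|\pi_cS|^{x_c}}\le\sum_d\prod_cp_{c,d}^{\,x_c}\le\sum_d\prod_cp_{c,d}^{\,\lambda_c}\le\sum_d\sum_c\lambda_c\,p_{c,d}=1.\qquad\square$$

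**Procedure $\operatorname{List}(U)$.** Write $U=\{u_1,\dots,u_k\}$. Start with the list $\operatorname{Sol}(\emptyset)$, which contains only the empty assignment. For $i=1,\dots,k$, extend each entry to $u_i$ in all $|D|$ ways, and keep the extensions that lie in $\operatorname{Sol}(\{u_1,\dots,u_i\})$.

After round $i$ the list is exactly $\operatorname{Sol}(\{u_1,\dots,u_i\})$. By Lemma 1 it never has more than $N^{\rho^*(U)}$ entries, so the procedure takes time $N^{\rho^*(U)}\|I\|^{O(1)}$. Taking $U=V$ proves part (a).

## 4. Proof of part (b)

Round $r$ up to an integer. Let $\Gamma(v)$ be the union of the scopes containing $v$, so that $v\in\Gamma(v)$.

> **1. Peel.** Set $W=V$. While $W\ne\emptyset$, find a variable $v\in W$ for which $\operatorname{List}(\Gamma(v)\cap W)$ never keeps more than $N^r$ entries in its list. To do so, try each $v$ and abort any run that exceeds the limit. Record $P_v=\Gamma(v)\cap W$ and $\operatorname{Sol}(P_v)$, then delete $v$ from $W$.
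>
> **2. Combine.** For each $J\subseteq V$ with $|J|\le r$, put $U_J=\bigcup_{v\in J}P_v$ and compute the list $L_J=\operatorname{Sol}(U_J)$.
>
> **3. Prune.** While an entry of some list $L_J$ agrees with no entry of some list $L_{J'}$, delete that entry. At the end, accept if and only if all lists are nonempty.

For the analysis only, fix a rooted tree decomposition $(T,(B_t))$ of width at most $r$.

**Lemma 2.** *Every nonempty $W\subseteq V$ contains a variable $v$ such that $\Gamma(v)\cap W$ lies in a bag.*

*Proof.* For each variable $u$, let $t(u)$ be the node nearest the root whose bag contains $u$. Choose $v\in W$ with $t(v)$ as deep as possible, and let $u\in\Gamma(v)\cap W$. Some bag $B_s$ contains both $u$ and $v$, so both $t(u)$ and $t(v)$ lie on the path from $s$ to the root. By the choice of $v$, the node $t(v)$ lies between $s$ and $t(u)$. Hence $u\in B_{t(v)}$. $\square$

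For this variable $v$ we have $\rho^*(\Gamma(v)\cap W)\le r$, so its run of List stays within the limit. Thus Step 1 never gets stuck, whichever choices it made earlier. When it ends, $P_v$ consists of $v$ and the members of $\Gamma(v)$ deleted after $v$, and $|\operatorname{Sol}(P_v)|\le N^r$.

**Lemma 3.** *Every set $B\subseteq V$ with $\rho^*(B)\le r$ lies in $U_J$ for some $J$ with $|J|\le r$.*

*Proof.* Scan $B$ in order of deletion. Put a variable into $J$ unless it shares a scope with a variable already in $J$. Each $u\in B$ either belongs to $J$ or shares a scope with some $v\in J$ deleted before $u$. In the first case $u\in P_u$, and in the second $u\in P_v$. Thus $B\subseteq U_J$. No scope contains two members of $J$, so an optimal fractional cover $x$ of $B$ gives
$$|J|\le\sum_{v\in J}\ \sum_{c:\,v\in e_c}x_c\le\sum_cx_c\le r.\qquad\square$$

**Correctness.** If $I$ has a solution, its restrictions to the sets $U_J$ are in the initial lists and agree with one another. None of them can be the first of them to be deleted, so the algorithm accepts.

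Conversely, suppose the algorithm accepts. By Lemma 3, choose for each node $t$ a set $J(t)$ of size at most $r$ with $B_t\subseteq U_{J(t)}$. Going down the tree, choose an entry $a_t$ of the final list $L_{J(t)}$. At the root take any entry. At every other node take one that agrees with the entry chosen at its parent, which is possible because pruning has stopped.

Define $\alpha(v)=a_t(v)$ for any $t$ with $v\in B_t$. This is well defined, because these nodes form a subtree and entries at adjacent nodes agree. Each scope $e_c$ lies in some bag $B_t$, and $a_t\in\operatorname{Sol}(U_{J(t)})$, so $\alpha|_{e_c}=a_t|_{e_c}\in R_c$. Hence $\alpha$ is a solution.

**Running time.** Step 1 makes at most $n^2$ runs of List, each taking time $N^r\|I\|^{O(1)}$.

In Step 2, every member of $\operatorname{Sol}(U_J)$ is a union of members of the sets $\operatorname{Sol}(P_v)$, one for each $v\in J$. So $L_J$ can be computed by testing at most $(N^r)^r$ combinations.

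The number of lists and the total number of entries are therefore both at most $M=(n+1)^rN^{r^2}$. Step 3 makes at most $M$ deletions, and each search for an entry to delete takes time $M^2\|I\|^{O(1)}$. The total time is $\|I\|^{O(r^2)}$.

**Finding a solution.** To test whether a partial assignment extends to a solution, delete all table rows that disagree with it and run the decision algorithm. The scopes do not change, so the width is still at most $r$. If $I$ is satisfiable, fix the variables one at a time, always choosing a value that passes this test. This finds a solution with at most $n|D|$ tests, and completes the proof of the theorem. $\blacksquare$

## 5. Two supplements

**Polynomial delay and conjunctive queries.** *Given $I$ with $\operatorname{fhw}(I)\le r$ and a set $X\subseteq V$, the distinct restrictions to $X$ of the solutions can be listed with delay $\|I\|^{O(r^2)}$.*

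*Proof.* Assign the variables of $X$ by depth-first search in a fixed order. Enter a branch only if its partial assignment extends to a solution, using the test above. Every branch entered leads to an output. Hence only $O(n|D|)$ tests occur before the first output, between consecutive outputs, or after the last. $\square$

Taking $X=V$ enumerates all solutions. Taking $X$ to be the free variables evaluates a conjunctive query.

**When a decomposition is supplied.** *Given $I$ and a tree decomposition $T$ of width at most $r$, a solution can be found, if one exists, in time $|T|\cdot\|I\|^{r+O(1)}$.*

*Proof.* Compute each $\operatorname{Sol}(B_t)$ with List. Working from the leaves up, delete each entry at a node that agrees with no surviving entry at one of its children. If the child's restrictions to the shared variables are stored in a trie, each check takes polynomial time. Restrictions of a solution are never deleted. Conversely, if an entry survives at the root, the top-down choice in Section 4 extends it to a solution. $\square$

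## References

- **[CD05]** H. Chen and V. Dalmau. Beyond hypertree width: decomposition methods without decompositions. *CP 2005*, LNCS 3709.
- **[Fin92]** H. Finner. A generalization of Hölder's inequality and some probability inequalities. *Ann. Probab.* 20, 1992.
- **[GLPR21]** G. Gottlob, M. Lanzinger, R. Pichler and I. Razgon. Complexity analysis of generalized and fractional hypertree decompositions. *J. ACM* 68, 2021. arXiv:2002.05239.
- **[GM14]** M. Grohe and D. Marx. Constraint solving via fractional edge covers. *ACM Trans. Algorithms* 11(1), 2014. arXiv:1711.04506.
- **[GS84]** N. Goodman and O. Shmueli. The tree projection theorem and relational query processing. *J. Comput. Syst. Sci.* 28, 1984.
- **[GS12]** G. Greco and F. Scarcello. Tree projections and structural decomposition methods: the power of local consistency and larger islands of tractability. arXiv:1205.3321, 2012.
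- **[KLSSX24]** V. Korchemna, D. Lokshtanov, S. Saurabh, V. Surianarayanan and J. Xue. Efficient approximation of fractional hypertree width. *FOCS 2024*, 754–779. arXiv:2409.20172.
- **[Lan26]** M. Lanzinger. FPT iff PTIME for homomorphism problems on sparse-incidence and bounded-independence patterns. arXiv:2609.21840, 2026.
- **[LW49]** L. H. Loomis and H. Whitney. An inequality related to the isoperimetric inequality. *Bull. Amer. Math. Soc.* 55, 1949.
- **[Mar10]** D. Marx. Approximating fractional hypertree width. *ACM Trans. Algorithms* 6(2), 2010.
- **[MB83]** D. W. Matula and L. L. Beck. Smallest-last ordering and clustering and graph coloring algorithms. *J. ACM* 30, 1983.
- **[NRR13]** H. Q. Ngo, C. Ré and A. Rudra. Skew strikes back: new developments in the theory of join algorithms. *SIGMOD Record* 42(4), 2013. arXiv:1310.3314.
- **[Sam26]** W. Samotij. Entropy methods in combinatorics. arXiv:2607.24414, 2026.
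- **[SS93]** Y. Sagiv and O. Shmueli. Solving queries by tree projections. *ACM Trans. Database Syst.* 18, 1993.
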